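\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\GL}{GL}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\cA{\mathcal A}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cO{\mathcal O}
\newcommand\cT{\mathcal T}
\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}

\begin{document}
\title{Closedness of Simpson's Leaves\\ for Parabolic Connections}
\author{Claude}
\date{Autonomous unpublished manuscript}
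\maketitle

\begin{abstract}
Simpson partitioned the moduli space of connections on a curve into Lagrangian leaves and conjectured that they are closed.
We study this conjecture for parabolic connections of arbitrary rank and genus.
We prove it when the local exponents avoid finitely many rational hyperplanes, and also when their real parts equal the parabolic weights.
Under the usual genericity condition on the exponents, we show that it is true in rank two on the projective line and false for every other rank and genus.
\end{abstract}

\section{Introduction}
\label{introduction}
Let $X$ be a connected smooth projective complex curve of genus $g$, and let $D=x_1+\cdots+x_n$ be a reduced divisor with $n\geq 1$.
Fix integers $r\geq 2$ and $d$, and set
$$\cA=\Big\{a=(a_{ij})\in \C^{nr}\ \Big|\ d+\sum_{i,j}a_{ij}=0\Big\}.$$
A {\it parabolic connection} with exponents $a\in\cA$ consists of a vector bundle $E$ of rank $r$ and degree $d$, a connection $\nabla\colon E\to E\otimes\Omega_X(D)$, and full flags
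$$E|_{x_i}=\ell_{i,0}\supset \ell_{i,1}\supset\cdots\supset\ell_{i,r}=0$$
such that the residue of $\nabla$ at $x_i$ preserves the flag and acts on $\ell_{i,j-1}/\ell_{i,j}$ by $a_{ij}$.
We write $M(a)$ for the moduli space of irreducible parabolic connections with exponents $a$.
By Inaba-Iwasaki-Saito \cite{IIS} and Inaba \cite{Inaba}, these spaces are the fibers of a scheme $M$ of finite type over $\cA$.

We call $a$ {\it generic} if $a_{ij}-a_{ij'}\notin\Z$ for $j\neq j'$, and $\sum_i\sum_{j\in J_i}a_{ij}\notin\Z$ whenever $J_1,\ldots,J_n$ are non-empty proper subsets of $\{1,\ldots,r\}$ of equal size.
For such $a$, every parabolic connection is irreducible, and monodromy identifies $M(a)$ analytically with a smooth character variety.

A {\it weight} is a tuple $\alpha=(\alpha_{ij})$ with $0<\alpha_{i1}<\cdots<\alpha_{ir}<1$.
Let $u$ be an $\alpha$-stable system of Hodge bundles.
The {\it leaf} $L_u\subset M(a)$ consists of the connections which have a Griffiths transverse filtration with associated graded $u$; see \S\ref{leaves}.
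For example, if $u$ is a stable parabolic bundle with zero Higgs field, then $L_u$ is the set of irreducible connections on $u$.
When $\alpha$ is chosen so that semistability implies stability, the leaves are the fibers of $(E,\nabla)\mapsto \lim_{\lambda\to 0}(E,\lambda\nabla)$.

Simpson \cite{Simpson} introduced the leaves for compact curves and showed that they are Lagrangian.
He conjectured that they are the leaves of a regular foliation and that they are closed.
Loray-Saito-Simpson \cite{LSS} took up the conjecture for parabolic connections with generic exponents, and proved it for $(r,g,n)=(2,0,4)$.
Hu-Huang-Zong \cite{HHZ} treated $(r,g,n)=(2,0,5)$ for certain weights.

\begin{rema}
For compact curves, Dimakis-Schulz \cite{DS} proved that the leaves of stable systems of Hodge bundles are closed in rank two.
We know of no earlier result covering all the leaves in the parabolic case with $r\geq 3$.
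\end{rema}

Our subject is the closedness assertion.
In the statements below, ``every leaf'' refers to all weights at once unless a weight is specified.

\begin{thm}
\label{A}
Let $r,g,n,d$ be arbitrary.
\begin{enumerate}[(i)]
\item There is a finite union $\mathcal H\subset\cA$ of affine hyperplanes defined over $\mathbb Q$ such that every leaf in $M(a)$ is closed for $a\notin\mathcal H$.
\item If $\mathrm{Re}(a_{ij})-\alpha_{ij}$ does not depend on $j$, then every leaf in $M(a)$ for the weight $\alpha$ is closed.
\end{enumerate}
\end{thm}

One might expect that $\mathcal H$ only contains non-generic exponents, as in \cite{LSS}.
This happens for exactly one pair $(r,g)$.

\begin{thm}
\label{B}
\begin{enumerate}[(i)]
\item If $(r,g)=(2,0)$, then every leaf in $M(a)$ is closed for all $n$ and all generic $a$.
\item Let $(r,g)\neq(2,0)$ and $d=0$. Assume that $n\geq 3r$, or that $r=2$ and $n\geq 3$.
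Then for any $(X,D)$, there is a generic $a$ such that $M(a)$ has a non-closed leaf.
The weight can be chosen in a non-empty open set.
\end{enumerate}
\end{thm}

We do not determine the smallest possible $\mathcal H$ in general.
For $(r,g)=(2,1)$, Proposition \ref{genus one} lists the hyperplanes that can occur and shows that the bound $n\geq 3$ is sharp.
The regularity of the foliation is not discussed in this paper.

Both theorems come from comparing two lattices in the same bundle over $\C((t))$.
An arc which lies in $L_u$ and has a limit in $M(a)$ gives a lattice preserved by the connection.
The system $u$ gives another one.
Their relative position has a numerical class $\kappa$.
A residue computation shows that the degree of $\kappa$ with respect to $a$ is zero.
On the other hand, stability shows that its degree with respect to $\alpha$, suitably normalized, is positive if the limit is outside $L_u$.
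We use lattices in the manner of Langton \cite{Langton}.
The one-form whose residue we take is modeled on the form of Malgrange \cite{Malgrange} and Bertola \cite{Bertola} in the theory of tau functions.

In \S\ref{notation}, we collect definitions.
In \S\ref{lattices}, we attach a residue to a lattice and compute how it varies.
In \S\ref{limits}, we state the numerical condition on limits of leaves and construct the leaves which are not closed.
The condition is proved in \S\ref{proof}, where we also treat rank two and deduce the main theorems.

\section{Notations}
\label{notation}
The data $X,D,r,d$ remain as in \S\ref{introduction}.

\subsection{Basic Notations}
A {\it parabolic bundle} is a vector bundle $E$ of any rank with chains of subspaces $E|_{x_i}=\ell_{i,0}\supset\cdots\supset\ell_{i,r}=0$.
Subbundles and quotient bundles carry the induced chains.
Put $m_{ij}(E)=\dim\ell_{i,j-1}/\ell_{i,j}$.
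We call $E$ {\it full} if $\deg E=d$ and all $m_{ij}(E)$ are $1$.
The class $[E]=(\rk E,\deg E,(m_{ij}(E)))$ lies in
$$\mathcal N=\Big\{(k,e,(m_{ij}))\in\Z\times\Z\times\Z^{nr}\ \Big|\ \sum_j m_{ij}=k\ \text{for all $i$}\Big\}.$$
For $w\in\C^{nr}$ and $\kappa=(k,e,(m_{ij}))\in\mathcal N$, set
$$\rk\kappa=k,\qquad \deg_w\kappa=e+\sum_{i,j}m_{ij}w_{ij}.$$
We abbreviate $\deg_w[E]$ to $\deg_wE$.
For a weight $\alpha$, put $\mu=(d+\sum\alpha_{ij})/r$.

Let $E_{i,j}$ be the kernel of $E\to E|_{x_i}/\ell_{i,j}$.
For $0\le s<1$, let $j_i(s)$ be the number of $j$ with $\alpha_{ij}\le s$, and put $E_s=\bigcap_iE_{i,j_i(s)}$.
Then
\begin{align}
\label{integral}
\deg_\alpha E=n\rk E+\int_0^1\deg E_s\,ds.
\end{align}

We put $R=\C[[t]]$ and $K=\C((t))$, and indicate base change by a subscript.
Let $\eta$ be the generic point of the closed fiber of $X_R$.
Its local ring $\cO_\eta$ is a discrete valuation ring with uniformizer $t$.
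A bar denotes reduction modulo $t$, and a dot denotes $\partial/\partial t$.
Connections on $X_R$ and $X_K$ are relative to $R$ and $K$.

\subsection{Leaves}
\label{leaves}
A {\it system of Hodge bundles} is a full parabolic bundle $u$ with a decomposition $u=\bigoplus_pu^p$ into parabolic bundles and $\cO_X$-linear maps $\theta\colon u^p\to u^{p-1}\otimes\Omega_X(D)$ whose residues respect the chains.
It is {\it $\alpha$-stable} if $\deg_\alpha G<\mu\rk G$ for every $\theta$-invariant subbundle $G\neq 0,u$.

A decreasing filtration $F^\bullet$ of a parabolic connection by subbundles is {\it Griffiths transverse} if $\nabla F^p\subset F^{p-1}\otimes\Omega_X(D)$.
Then $\gr E=\bigoplus F^p/F^{p+1}$ is a system of Hodge bundles.
The leaf $L_u$ is defined by the existence of such a filtration with $\gr E\cong u$.

\begin{defi}
An {\it arc of type $u$} is a family $(\cE,\nabla)$ over $R$ of parabolic connections with exponents $a$, together with a Griffiths transverse filtration $F^\bullet$ of $\cE_K$ and an isomorphism $\gr\cE_K\cong u_K$ of systems of Hodge bundles.
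Its {\it limit} is $(\bar\cE,\bar\nabla)$.
\end{defi}

\begin{lemm}
\label{arc}
The set $L_u$ is constructible, and every point of its closure is the limit of an arc of type $u$.
\end{lemm}
\begin{proof}
Choose an \'etale cover $M'\to M(a)$ of finite type which carries a universal family.
The ranks and degrees of the $F^p$ are fixed by $u$.
So the pairs consisting of a filtration and an isomorphism $\gr E\cong u$ form a scheme $Y$ of finite type over $M'$.
Its image is the inverse image of $L_u$.
Any closed point in the closure of this image is the specialization of an $R$-point of $M'$ whose generic point lifts to $Y$.
\end{proof}

\section{Lattices}
\label{lattices}
In this section, $E$ is a parabolic bundle on $X_K$.

\subsection{Relative Position}
A {\it lattice} in $E$ is a coherent $\cO_{X_R}$-submodule $\cF\subset E$ with chains of coherent submodules
$$\cF=\cF_{i,0}\supset\cF_{i,1}\supset\cdots\supset\cF_{i,r}=\cF(-x_i),\qquad \cF_{i,j}[1/t]=E_{i,j}.$$
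Inclusions of lattices are understood termwise, and $\cF_s$ is defined in the same way as $E_s$.

For a coherent sheaf $\cT$ on $X_R$ killed by a power of $t$, let $\rk\cT$ be the length of $\cT_\eta$, and put $\deg\cT=\chi(\cT)-(1-g)\rk\cT$.
Given $\cF'\subset\cF$, put $\cT=\cF/\cF'$ and $\cT_{i,j}=\cF_{i,j}/\cF'_{i,j}$, and set
$$[\cF:\cF']=\big(\rk\cT,\ \deg\cT,\ (\deg\cT_{i,j-1}-\deg\cT_{i,j})\big)\in\mathcal N.$$
This is additive in towers.
So it extends to all pairs of lattices, with $[\cF:\cF'']=[\cF:\cF']+[\cF':\cF'']$.
If $Q$ is a parabolic bundle on $X$, then $[Q_R:tQ_R]=[Q]$.
The chains at distinct points modify $\cF$ along disjoint divisors.
Hence for $\cF'\subset\cF$, the computation giving \eqref{integral} also gives
\begin{align}
\label{integral2}
\deg_\alpha[\cF:\cF']=n\rk[\cF:\cF']+\int_0^1\deg(\cF_s/\cF'_s)\,ds.
\end{align}

Suppose that $F^\bullet$ is a filtration of $E$ by subbundles.
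Intersecting it with each $\cF_{i,j}$ gives a lattice $\gr\cF$ in $\gr E$, which need not be locally free.
By the additivity of lengths and Euler characteristics,
\begin{align}
\label{gr}
[\cF:\cF']=[\gr\cF:\gr\cF'].
\end{align}

We call $\cF$ a {\it model} if $\cF_{i,j}=E_{i,j}\cap\cF_\eta$ for all $i,j$.
By \cite[Proposition 6]{Langton}, every $\cO_\eta$-lattice in the generic fiber of $E$ is the stalk of a unique model, and the sheaves $\cF_{i,j}$ of a model are locally free.
The quotient $\cF_{i,j-1}/\cF_{i,j}$ embeds in $E_{i,j-1}/E_{i,j}$, so it is free over $R$.
Thus models are the same as families of parabolic bundles over $R$ extending $E$.

Let $\cF$ be a model, and let $Q=\bar\cF/G$ be a quotient bundle.
The model $\cF'$ with $\cF'_{i,j}=\ker(\cF_{i,j}\to Q)$ is the {\it modification} of $\cF$ along $Q$.
It satisfies $[\cF:\cF']=[Q]$.
By the theory of elementary divisors over $\cO_\eta$, any two models are joined by a chain of modifications and their inverses.

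\subsection{The Residue of a Model}
\label{residue}
Now let $(E,\nabla)$ be a parabolic connection on $X_K$ with exponents $a\in\cA$, and let $\cF$ be a model.
We do not assume that $\nabla$ preserves $\cF$.

Choose a non-empty affine open subset $U\subset X\setminus D$ on which $\bar\cF$ is free, and a basis $\mathbf e$ of $\cF$ over $\cO(U)[[t]]$.
For $x\in X\setminus U$ with local coordinate $z$, choose a basis $\mathbf e_x$ of $\cF$ over $\C[[z,t]]$.
If $x\in D$, we require $\mathbf e_x$ to be {\it adapted}: each step of the flag in $\cF|_x$ is spanned by some of the basis vectors.
Write $\mathbf e_x=\mathbf e\,g_x$ with $g_x\in\GL_r(\C((z))[[t]])$.
Let $A$ and $A_x$ be the matrices of $\nabla$ in these bases.
They are Laurent series in $t$, and
$$A_x=g_x^{-1}Ag_x+g_x^{-1}dg_x.$$
The matrix $\Res_xA_x$ is zero for $x\notin D$.
For $x=x_i$, it becomes triangular after reordering the basis, with diagonal entries $a_{ij}$.

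\begin{defi}
The {\it residue} of $\cF$ is the complex number
$$\rho(\cF)=\Res_{t=0}\Big(\sum_{x\notin U}\Res_x\tr(A\,\dot g_xg_x^{-1})\Big)dt.$$
\end{defi}

\begin{lemm}
\label{well defined}
The number $\rho(\cF)$ does not depend on the choices.
It vanishes if $\nabla\cF\subset\cF\otimes\Omega_X(D)$.
\end{lemm}
\begin{proof}
Replacing $\mathbf e_x$ by $\mathbf e_xh$ adds $\Res_x\tr((A_x-g_x^{-1}dg_x)\dot hh^{-1})$ to the sum.
The part involving $g_x^{-1}dg_x$ lies in $R$.
The other part vanishes if $x\notin D$.
If $x=x_i$, then $\dot hh^{-1}$ preserves the flag at $z=0$.
So this part is a combination of the diagonal entries of $\dot hh^{-1}|_{z=0}$ with coefficients $a_{ij}$, and it lies in $R$.

Replacing $\mathbf e$ by $\mathbf eh$ changes $A$ to $h^{-1}Ah+h^{-1}dh$ and $\dot g_xg_x^{-1}$ to $h^{-1}(\dot g_xg_x^{-1}-\dot hh^{-1})h$.
Modulo $R$, this adds $-\sum_x\Res_x\tr(A\dot hh^{-1})$, which is zero by the residue theorem.
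If we shrink $U$, we may take $\mathbf e_x=\mathbf e$ at the new points.
This proves the first assertion.
Under the assumption of the second one, $A$ has no pole in $t$.
\end{proof}

For any constant diagonal matrix $P$, the residue theorem applied to $\tr(AP)$ gives
\begin{align}
\label{P}
\sum_x\Res_x\tr\big(A(g_xPg_x^{-1}-P)\big)=\sum_x\Res_x\tr(A_xP)-\sum_x\Res_x\tr(g_x^{-1}dg_x\,P).
\end{align}

\begin{prop}
\label{variation}
For any two models, we have $\rho(\cF')-\rho(\cF)=\deg_a[\cF:\cF']$.
\end{prop}
\begin{proof}
We may assume that $\cF'$ is the modification of $\cF$ along $Q=\bar\cF/G$.
Choose all the bases so that their first $\rk G$ vectors reduce to a basis of $G$.
This is compatible with being adapted.
Indeed, the fiber at $z=t=0$ has a basis adapted to both $G$ and the flag.
Lift it to $t=0$ compatibly with $G$, and to $z=0$ compatibly with the flag.
The two lifts define a basis modulo $zt$, which we lift arbitrarily.

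Let $P$ be the diagonal projection onto the last $\rk Q$ coordinates.
Then $\mathbf e\,t^P$ and $\mathbf e_xt^P$ are admissible bases of $\cF'$.
The new matrices are $A'=t^{-P}At^P$ and $g'_x=t^{-P}g_xt^P$, so
$$\tr(A'\dot g'_xg_x'^{-1})=\tr(A\dot g_xg_x^{-1})+t^{-1}\tr\big(A(g_xPg_x^{-1}-P)\big).$$
The right hand side of \eqref{P} lies in $R$, and $\rho(\cF')-\rho(\cF)$ is its value at $t=0$.
The first sum there is $\sum m_{ij}(Q)a_{ij}$.
The matrix $\bar g_x$ is block triangular, and its second diagonal block $g_{x,Q}$ is the transition matrix of $Q$.
So the remaining term is $-\sum_x\ord_x\det g_{x,Q}=\deg Q$.
\end{proof}

\section{Limits of Leaves}
\label{limits}
\subsection{The Numerical Condition}
Let $(\cE,\nabla)$ be an arc of type $u$.
Then $\gr\cE$ and $u_R$ are lattices in $u_K$, and the latter is a model.
Multiplying the isomorphism $\gr\cE_K\cong u_K$ by a power of $t$, we always arrange that
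$$\gr\cE\subset u_R,\qquad \gr\cE\not\subset tu_R.$$
The {\it class} of the arc is $\kappa=[u_R:\gr\cE]\in\mathcal N$.

If $\gr\cE=u_R$, then each $\cE_{i,j}$ is filtered with locally free quotients $(u^p_{i,j})_R$.
Reducing modulo $t$, we obtain a Griffiths transverse filtration of the limit with associated graded $u$.
Thus an arc can leave $L_u$ only if $\gr\cE\neq u_R$.

\begin{theo}
\label{main}
Let $\kappa$ be the class of an arc of type $u$.
\begin{enumerate}[(i)]
\item We have $\deg_a\kappa=0$.
\item If $u$ is $\alpha$-stable, then $\deg_\alpha\kappa\geq\mu\rk\kappa$, with equality only if $\gr\cE=u_R$.
\end{enumerate}
\end{theo}

\begin{rema}
The proof also applies to $D=\emptyset$, where $\deg_a=\deg_\alpha$ and $\mu=0$.
So it recovers the closedness proved in \cite{DS}, without any use of the rank.
\end{rema}

\subsection{Construction}
\label{construction}
Here we prove Theorem \ref{B} (ii).
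Let $S=\{n-q+1,\ldots,n\}$, where $q=2$ if $r=2$ and $q=r+1$ if $r\geq 3$.
The flags at the points indexed by $S$ will move, and the others will stay fixed.

\begin{lemm}
\label{psi}
Under the assumptions of Theorem \ref{B} (ii), there are a semistable bundle $E$ of rank $r$ with a holomorphic connection $\nabla_0$, an endomorphism $\psi$ of constant rank one with $\psi^2=0$, and full flags at $x_i$ for $i\notin S$, such that the endomorphisms of $E$ preserving these flags form $\C\oplus\C\psi$.
\end{lemm}
\begin{proof}
If $r=2$, then $g\geq 1$.
Let $E$ be a non-split extension of $\cO_X$ by itself, and let $\psi$ be the composite $E\to\cO_X\to E$.
Then $\End E=\C\oplus\C\psi$.
As $E$ is indecomposable of degree zero, it has a holomorphic connection by Weil's theorem \cite{Atiyah}.
Take $\im\psi$ as the line of each flag.

If $r\geq 3$, let $E$ be trivial and let $\psi=v\otimes\varphi$, where $v$ and $\varphi$ are a non-zero vector and covector with $\varphi(v)=0$.
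Choose $r$ lines in general position in $\ker\varphi$.
Choose also $r-1$ hyperplanes different from $\ker\varphi$ whose intersection is $\C v$.
These $2r-1$ subspaces are $\psi$-invariant, so each is part of a $\psi$-invariant full flag.
Since $n-q\geq 2r-1$, we can use all these flags, with repetitions if necessary.
An endomorphism preserving the lines is scalar on $\ker\varphi$, so it has the form $c+w\otimes\varphi$.
If it also preserves the hyperplanes, then they all contain $w$, and hence $w\in\C v$.
\end{proof}

For $i\in S$, choose a basis $v_i,f_{i,2},\ldots,f_{i,r-1}$ of $\ker\psi|_{x_i}$ and a vector $f_i$ with $\psi f_i=v_i$.
If $r\geq 3$, we take the $r+1$ vectors $f_i$ in general position.
An ordered basis $(b_1,\ldots,b_r)$ defines the flag $\ell_j=\langle b_{j+1},\ldots,b_r\rangle$.
Let $u$ be $E$ with the flags of Lemma \ref{psi} and, for $i\in S$, the flags of
$$(v_i,f_{i,2},\ldots,f_{i,r-1},f_i).$$
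We regard $u$ as a system of Hodge bundles in a single degree.

\begin{lemm}
\label{stable}
The system $u$ is $\alpha$-stable for a non-empty open set of weights.
\end{lemm}
\begin{proof}
For small weights, subbundles of negative degree do not destabilize.
Let $G\neq 0,E$ be a subbundle of degree zero.
If $r=2$, then $G=\im\psi$, which contains no $f_i$.
If $r\geq 3$, then $G$ is constant and contains at most $\rk G$ of the $f_i$.
In both cases, $G$ contains fewer than $q\rk G/r$ of them.
So the stability inequalities hold strictly if $\alpha_{ir}=\varepsilon$ for $i\in S$ and all the other $\alpha_{ij}$ vanish, where $\varepsilon>0$ is small.
Only finitely many inequalities are involved, so they hold for all nearby weights.
\end{proof}

\begin{prop}
\label{line}
Let $a\in\cA$ be generic, and assume that
\begin{align}
\label{relation}
\sum_{i\in S}(a_{ir}-a_{i1})=0.
\end{align}
Then there is a morphism $\mathbb A^1\to M(a)$ under which the inverse image of $L_u$ is $\mathbb A^1\setminus\{0\}$.
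\end{prop}
\begin{proof}
For $t\in\C$, let $E(t)$ be $E$ with the flags of Lemma \ref{psi} and, for $i\in S$, the flags of the bases
\begin{align}
\label{basis}
(f_i,f_{i,2},\ldots,f_{i,r-1},v_i+tf_i).
\end{align}
For $t\neq 0$, the map $1+t^{-1}\psi$ is an isomorphism $u\to E(t)$.
All the flags of $E(0)$ are preserved by $\psi$.
Since a stable parabolic bundle has only scalar endomorphisms, $E(0)\not\cong u$.
It remains to put connections on the $E(t)$ which vary algebraically with $t\in\mathbb A^1$.

By Serre duality, a tuple $(A_i)\in\prod_i\End(E|_{x_i})$ is the tuple of residues of a section of $\mathcal End(E)\otimes\Omega_X(D)$ if and only if the linear form
\begin{align}
\label{form}
\End E\to\C,\qquad \phi\mapsto\sum_i\tr(A_i\,\phi|_{x_i})
\end{align}
vanishes.
For $i\in S$, let $A_i(t)$ be diagonal in the basis \eqref{basis}, with entries $a_{i1},\ldots,a_{ir}$.
Then $A_i(t)v_i=a_{ir}v_i+t(a_{ir}-a_{i1})f_i$.
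So $A_i(t)$ is affine-linear in $t$, and $\tr(A_i(t)\psi)=t(a_{ir}-a_{i1})$.
For $i\notin S$, choose any $A_i$ preserving the flag with the prescribed exponents.
Here $\tr(A_i\psi)=0$, because $\psi$ is nilpotent and preserves the flag.
Therefore \eqref{form} vanishes on $1$ since $d=0$, and on $\psi$ by \eqref{relation}.

We may still add to $A_i$, for $i\notin S$, any nilpotent endomorphism preserving the flag.
The forms \eqref{form} given by such tuples are exactly those vanishing on the common stabilizer of these flags, which is $\C\oplus\C\psi$.
So we can make \eqref{form} zero by a correction which is affine-linear in $t$.
Choose sections $\Phi(t)$ with these residues, again affine-linear in $t$.
Then $\nabla_0+\Phi(t)$ is the required family.
\end{proof}

The coefficients of \eqref{relation} depend on $j$ at two or more points $x_i$, and are independent of $j$ at the points with $i\notin S$.
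So this hyperplane of $\cA$ is none of the countably many hyperplanes excluded in the definition of generic exponents.
Hence it contains generic points.
Together with Lemma \ref{stable} and Proposition \ref{line}, this proves Theorem \ref{B} (ii).

\subsection{An Example}
\label{example}
Take $r=2$, $g=1$, $n=3$ and $S=\{2,3\}$.
The exponents
$$(a_{11},a_{12})=(-\tfrac13,\tfrac13),\quad (a_{21},a_{22})=(-\tfrac14,\tfrac14),\quad (a_{31},a_{32})=(\tfrac14,-\tfrac14)$$
are generic.
In bases $(v_i,f_i)$ with $\psi f_i=v_i$, the residues can be taken to be
$$A_1=\frac13\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad A_2(t)=\frac14\begin{pmatrix}1&0\\2t&-1\end{pmatrix},\qquad A_3(t)=-\frac14\begin{pmatrix}1&0\\2t&-1\end{pmatrix}.$$

Let us compare this with Theorem \ref{main}.
The normalized inclusion $\cE\to u_R$ is $t-\psi$.
Its cokernel has rank $2$ and degree $0$.
At $x_1$, it acts by $t$ on both steps of the flag.
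For $i\in S$, it sends $v_i+tf_i$ to $t^2f_i$, and it sends $f_i$ to $-v_i$ modulo $f_i$.
Thus
$$\kappa=\big(2,\ 0,\ ((1,1),(0,2),(0,2))\big).$$
We find
\begin{align*}
\deg_a\kappa&=(a_{22}-a_{21})+(a_{32}-a_{31})=0,\\
\deg_\alpha\kappa-2\mu&=(\alpha_{22}-\alpha_{21})+(\alpha_{32}-\alpha_{31})>0.
\end{align*}
So for this family of parabolic bundles, the condition in Theorem \ref{main} (i) is exactly \eqref{relation}.

\section{Proof of the Theorems}
\label{proof}
We prove the two parts of Theorem \ref{main} in \S\ref{equality} and \S\ref{inequality}.
Rank two is analyzed in \S\ref{rank two}, and the pieces are put together in \S\ref{end}.
Until then, we fix an arc $(\cE,\nabla)$ of type $u$ with class $\kappa$, and write $E=\cE_K$.

\subsection{Proof of $\deg_a\kappa=0$}
\label{equality}
\begin{lemm}
\label{FN}
For $N\gg 0$, there is a model $\cF$ of $E$ such that $\gr\cF=\bigoplus_pt^{-pN}u^p_R$ as lattices.
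\end{lemm}
\begin{proof}
Choose a splitting $\sigma$ of $F^\bullet$ at the generic point of $X_K$.
Let $\cF$ be the model with $\cF_\eta=\bigoplus_pt^{-pN}\sigma((u_R^p)_\eta)$.
Since $u^p_R$ is a model, we have $\gr^p\cF\subset t^{-pN}u^p_R$.
Conversely, cover $X$ by finitely many affine open subsets $V$, and choose finitely many generators $y$ of each $u^p_{i,j}$ over each $V$.
Lift $y$ to a section $\tilde y$ of $F^p\cap E_{i,j}$ over $V_K$.
Then $\tilde y-\sigma(y)$ lies in the generic fiber of $F^{p+1}$, and it is independent of $N$.
So $t^{-pN}\tilde y\in\cF_\eta$ for $N\gg0$.
Hence $t^{-pN}\tilde y$ is a section of $\cF_{i,j}$, which gives the opposite inclusion.
\end{proof}

\begin{lemm}
\label{rhoFN}
For this model, $\rho(\cF)=-N\sum_pp\deg_au^p$.
\end{lemm}
\begin{proof}
Choose homogeneous bases of $u$ over $U$ and at each $x\notin U$, adapted to the flags.
Multiply the vectors of degree $p$ by $t^{-pN}$ and lift them to $F^p\cap\cF$.
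By Lemma \ref{FN}, a vector in $u_{i,j}$ can be lifted to $\cF_{i,j}$.
So we obtain bases as in \S\ref{residue}.

Let $H$ be the diagonal matrix which acts by $p$ on the vectors of degree $p$.
We grade matrices by the eigenvalues of $\mathrm{ad}(H)$.
By construction and Griffiths transversality,
$$g_x=(1+\nu_x+\cdots)g_x^0,\qquad A=t^{-N}\theta+\cdots.$$
Here $g_x^0$ is the transition matrix of $u$, the matrix $\nu_x$ has degree $1$, the matrix $\theta$ of the Higgs field has degree $-1$, and the dots stand for terms of higher degree.
Both $g_x^0$ and $\theta$ are independent of $t$.
Put $c(t)=\sum_x\Res_x\tr(\theta\nu_x)$.
Since $\dot g_xg_x^{-1}=\dot\nu_x+\cdots$, we have
$$\rho(\cF)=\Res_{t=0}t^{-N}\dot c(t)\,dt.$$

Now apply \eqref{P} with $P=H$.
Since $g_xHg_x^{-1}-H=-\nu_x+\cdots$, its left hand side is $-t^{-N}c(t)$.
On the right hand side, only the diagonal blocks of $g_x$ contribute, and we obtain $\sum_pp\deg_au^p$.
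Thus $c(t)=-t^N\sum_pp\deg_au^p$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
We have $\rho(\cE)=0$ by Lemma \ref{well defined}.
So Proposition \ref{variation} and Lemma \ref{rhoFN} give
$$\deg_a[\cE:\cF]=-N\sum_pp\deg_au^p.$$
On the other hand, \eqref{gr} and Lemma \ref{FN} give
$$[\cE:\cF]=[\gr\cE:u_R]+[u_R:\gr\cF]=-\kappa-N\sum_pp[u^p].$$
Comparing the two, we obtain $\deg_a\kappa=0$.
\end{proof}

\subsection{The Inequality for $\deg_\alpha\kappa$}
\label{inequality}
\begin{proof}[Proof of Theorem \ref{main} (ii)]
Put $\cT_s=(u_s)_R/\gr\cE_s$.
For $l\geq 0$, we have $t^l\cT_s/t^{l+1}\cT_s\cong u_s/I_{l,s}$, where $I_{l,s}$ is the image of $t^{-l}\gr\cE_s\cap(u_s)_R$ in $u_s$.
The generic fiber of $I_{l,s}$ does not depend on $s$.
It is $\theta$-invariant because $\nabla$ preserves $\cE$.
Let $G_l\subset u$ be the subbundle with this generic fiber.
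Then $I_{l,s}\subset(G_l)_s$, and $I_{l,s}=u_s$ for $l\gg 0$.
By \eqref{integral} and \eqref{integral2},
$$\deg_\alpha\kappa-\mu\rk\kappa=\sum_{l\geq 0}\Big(\mu\rk G_l-\deg_\alpha G_l+\int_0^1\mathrm{length}\big((G_l)_s/I_{l,s}\big)\,ds\Big).$$
Each summand is non-negative by stability.

Suppose that the sum is zero.
Our normalization says that $G_0\neq 0$, so $G_0=u$.
Since the integrand is constant on intervals of positive length, $I_{0,s}=u_s$ for all $s$.
Thus $\cT_s=t\cT_s$, and so $\cT_s=0$.
Near $x_i$, every $\cE_{i,j}$ coincides with some $\cE_s$.
Therefore $\gr\cE=u_R$.
\end{proof}

\subsection{The Case of Rank Two}
\label{rank two}
In this subsection, $r=2$, the exponents $a$ are generic, and $u$ is stable for some weight.

\begin{lemm}
\label{theta}
If $\theta\neq 0$, then $\gr\cE=u_R$.
\end{lemm}
\begin{proof}
We may write $u=u^1\oplus u^0$.
The limit is irreducible, so $\theta$ maps $\gr^1\cE_\eta$ onto $\gr^0\cE_\eta\otimes\Omega_X$.
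The lattice $(u_R)_\eta$ has the same property.
Hence $\gr\cE_\eta=(u_R)_\eta$ by our normalization.
It follows that $F^1\cap\cE=u^1_R$ and $\det\cE=\det u_R$.

Let $x\in X$.
Since $a_{i1}-a_{i2}\notin\Z$, there is an adapted basis $e_1,e_2$ of $\cE$ over $\C[[z,t]]$ with $\nabla e_j=b_je_j\,dz/z$.
Here $b_j=a_{ij}$ if $x=x_i$, and $b_j=0$ if $x\notin D$.
Write a local generator of $u^1$ as $y=y_1e_1+y_2e_2$.
If $x\notin D$, we arrange $y_2|_{z=0}=0$ by an element of $\GL_2(R)$.
The coefficient of $y\wedge\nabla y$ on $e_1\wedge e_2\,dz/z$ is
$$W=y_1(z\partial_zy_2+b_2y_2)-y_2(z\partial_zy_1+b_1y_1).$$
It represents $\theta$, which is independent of $t$.
So $W$ is a power of $z$ times a unit of $\C[[z,t]]$.
Looking at leading terms over $K$, we get $\ord_zW=\ord_zy_1+\ord_zy_2$.
We also have $\ord_z\bar W\geq\ord_z\bar y_1+\ord_z\bar y_2$ and $\ord_z\bar y_j\geq\ord_zy_j$.
So each $y_j$ is a power of $z$ times a unit.
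One of them is a unit, because $y$ generates a subbundle of $E$.

Therefore $F^1\cap\cE_{i,j}$ is a subbundle of $\cE_{i,j}$ for all $i,j$.
Thus $\gr\cE$ is a model, and it agrees with $u_R$ at $\eta$.
\end{proof}

If $\theta=0$, then $u$ lies in a single degree by stability, and $\gr\cE=\cE$.

\begin{lemm}
\label{extension}
Assume that $\theta=0$ and $\cE\neq u_R$.
Then there is a non-split exact sequence of parabolic bundles $0\to G\to\bar\cE\to Q\to 0$ such that the line bundle $\mathcal L$ of parabolic homomorphisms from $Q$ to $G$ satisfies $H^0(\mathcal L)\neq 0$ and $H^1(\mathcal L)\neq 0$.
\end{lemm}
\begin{proof}
Put $k=\rk\kappa>0$, so that $\det\cE=t^k\det u_R$.
The operator $\partial=\partial/\partial t-k/(2t)$ on $u_K$ preserves each $(u_{i,j})_K$, and the induced operator on the determinant preserves $\det\cE$.
It does not preserve $\cE_\eta$.
Indeed, if $y\in\cE_\eta$ is not divisible by $t$ in $(u_R)_\eta$, then $\partial y\notin(u_R)_\eta$.
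Let $l\geq 1$ be minimal such that $t^l\partial$ preserves $\cE_\eta$.
Then $t^l\partial$ preserves every $\cE_{i,j}$, and it induces a non-zero traceless parabolic endomorphism $\psi$ of $\bar\cE$.

The parabolic bundle $\bar\cE$ is indecomposable.
Otherwise, $\bar\nabla$ would project to a connection on a summand of rank one, and that summand would have $\deg_a=0$, contrary to genericity.
So $\psi$ is nilpotent.
Put $G=\ker\psi$.
Then $\psi$ is a non-zero section of $\mathcal L$.
Parabolic splittings exist locally and form a non-trivial $\mathcal L$-torsor, so $H^1(\mathcal L)\neq 0$.
\end{proof}

\begin{prop}
\label{genus one}
Let $(r,g)=(2,1)$ and let $a$ be generic.
If $M(a)$ has a non-closed leaf, then
$$\sum_{i\in S}\pm(a_{i2}-a_{i1})\in\Z$$
for some choice of signs and some $S\subset\{1,\ldots,n\}$ with $2\le|S|\le n-1$.
In particular, every leaf is closed if $n\le 2$.
\end{prop}
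\begin{proof}
By Lemmas \ref{arc} and \ref{theta}, we have an arc as in Lemma \ref{extension}.
Since $g=1$, we get $\mathcal L\cong\cO_X$.
Replacing $\cE$ and $u$ by $\cE_{i,1}$ and $u_{i,1}$, with the shifted chains, changes $(a_{i1},a_{i2})$ to $(a_{i2},a_{i1}+1)$.
It does not affect genericity, $\mathcal L$, or parabolic endomorphisms.
So we may assume that the line of every flag of $\bar\cE$ lies in $G$.
Then the underlying bundle of $\bar\cE$ is the non-split extension of $G$ by itself.

The underlying bundle of $u$ specializes to that of $\bar\cE$.
So it is semistable, has the same Jordan-H\"older factors, and has at most a two-dimensional space of endomorphisms.
Hence it is the same extension.
The space of bundle maps from $\cE$ to $u_R$ has dimension $2$ on both fibers, so an isomorphism of the closed fibers lifts to $R$.
Under this identification, the inclusion $\cE\subset u_R$ is $b+c\psi$, where $b\in R$ has valuation $N>0$ and $c\in R^\times$.

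Let $S$ be the set of $i$ for which the line of $u$ at $x_i$ is not $\im\psi$.
As in \S\ref{example}, we have $\rk\kappa=2N$, the degree of $\kappa$ is $N\deg u$, and $(m_{i1},m_{i2})$ is $(0,2N)$ for $i\in S$ and $(N,N)$ otherwise.
So Theorem \ref{main} (i) says that $\sum_{i\in S}(a_{i2}-a_{i1})=0$.
The set $S$ is non-empty because $u$ has only scalar parabolic endomorphisms.
Genericity rules out $|S|=1$.
It also rules out $|S|=n$, since then the sum is $2\deg_aG$.
\end{proof}

\subsection{End of The Proof}
\label{end}
\begin{proof}[Proof of Theorem \ref{A}]
Suppose that $L_u\subset M(a)$ is not closed.
By Lemma \ref{arc} and Theorem \ref{main}, there is $\kappa\in\mathcal N$ with
\begin{align}
\label{obstruction}
\deg_a\kappa=0,\qquad \deg_\alpha\kappa>\mu\rk\kappa.
\end{align}
If $\alpha_{ij}=\mathrm{Re}(a_{ij})+c_i$, then $\mu=\sum_ic_i$ and $\deg_\alpha\kappa=\mathrm{Re}(\deg_a\kappa)+\mu\rk\kappa$.
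This contradicts \eqref{obstruction} and proves (ii).

Let $B\subset\cA$ be the set of exponents for which some leaf is not closed.
If $a\mapsto\deg_a\kappa$ vanishes on all of $\cA$, then $\kappa$ is a multiple of $[u]$, and the inequality in \eqref{obstruction} fails.
So $B$ lies in a countable union of rational hyperplanes of $\cA$.
An irreducible complex variety is not a countable union of proper closed subsets.
Hence it suffices to show that $B$ is constructible.

Stability depends only on the position of $\alpha$ relative to finitely many rational hyperplanes.
So we may fix a rational weight $\alpha$.
The $\alpha$-stable parabolic Higgs bundles of given class form a bounded family by Yokogawa \cite{Yokogawa}.
Thus there is a family $(u_\tau)_{\tau\in T}$ of $\alpha$-stable systems of Hodge bundles over a scheme of finite type which contains each of them up to a shift of the grading.
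As in the proof of Lemma \ref{arc}, the set
$$Z=\{(\tau,m)\in T\times M\mid m\in L_{u_\tau}\}$$
is constructible.
The points of $T\times\cA$ over which the fiber of $Z$ is closed in that of $T\times M$ form a constructible set by \cite[9.5.4]{EGA}.
The set $B$ is the image of its complement, so it is constructible.
This proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Part (ii) was proved in \S\ref{construction}.
For (i), a non-closed leaf would give a line bundle $\mathcal L$ with $H^0(\mathcal L)\neq 0$ and $H^1(\mathcal L)\neq 0$ by Lemmas \ref{arc}, \ref{theta} and \ref{extension}.
There is no such line bundle on the projective line.
\end{proof}

\end{document}
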